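\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Classification of hidden Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinha, Maity, Padmanabhan and Korepin constructed multi-site spin chains whose Hamiltonian densities obey the algebra of the transverse field Ising model. We classify all periodic chains with this property, for every local dimension and interaction range, up to locality-preserving unitaries and idle ancillas. The complete invariant is a pair of finite matrices, read off from the two string operators and taken up to similarity of a common power. We also determine which pairs occur. The Ising chain, its Kramers-Wannier dual and the chain of Sinha \emph{et al.} represent three of infinitely many classes. The two matrices give the exact multiplicities of the free-fermion sectors on a ring, control static correlations at long distance, and decide whether the duality is a local unitary. The Majorana ansatz for the $(d,2k,k)$ generalized Yang-Baxter equation yields exactly $2^{k-2}+1$ inequivalent chains for odd $k\geq3$, and one for each even $k$. We also give an $R$-matrix that describes an Ising chain in a classical gas of duality defects.
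\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Many spin chains can be solved using only the way their terms commute and anticommute \cite{Cobanera,Minami,Chapman,Ogura}. The basic example is the transverse field Ising model (TFIM) \cite{LSM,Pfeuty}. Its terms $M_{2j-1}=Z_j$ and $M_{2j}=X_jX_{j+1}$ satisfy the \emph{Ising exchange algebra}
\begin{equation}\label{eq:algebra}
M_j=M_j^\dagger,\qquad M_j^2=1,\qquad \{M_j,M_{j+1}\}=0,\qquad [M_i,M_j]=0\quad(|i-j|\geq2).
\end{equation}
For any operators with these relations, the Hamiltonian
\begin{equation}\label{eq:H}
H=g\sum_jM_{2j-1}+\sum_jM_{2j}
\end{equation}
is free-fermionic \cite{Minami}. The algebra does not say how often each level occurs on a ring, how local observables are correlated, or whether the Kramers-Wannier (KW) duality $M_j\to M_{j+1}$ is unitary. These properties depend on how the algebra sits inside the spin chain.

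Sinha, Maity, Padmanabhan and Korepin \cite{SMPK} found a realization with three qubits per cell that differs from the TFIM in this respect. We call it the SMPK chain. On a ring of $N$ cells its levels come in multiplets of size $2^{2N-1}$, and its duality is invertible. They derived it from the generalized Yang-Baxter equation (gYBE) of Ref.~\cite{RZWG}, and listed further solutions on $2k$ Majorana modes for $k\leq5$. They left open the case of general $k$, the duality of the other examples, and the correlation functions. One may also ask which of the examples differ by more than a local change of basis. We answer these questions, for static correlations in the third case, by classifying all realizations of \eqref{eq:algebra}.

Consider an infinite chain of cells $V=\mathbb{C}^D$. Let $\cA$ be its algebra of finitely supported operators, $\tau$ the normalized trace, and $\sigma$ the translation by one cell. A \emph{hidden Ising model} is a sequence $M_j\in\cA$, $j\in\mathbb{Z}$, that obeys \eqref{eq:algebra} and $\sigma(M_j)=M_{j+\ell}$ for some even $\ell\geq2$. We number the cells so that $M_1,\dots,M_\ell$ act on the cells $0,\dots,r$, with $r\geq1$. No Pauli or Majorana form is assumed. By grouping cells, any two models can be given the same $\ell$.

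Two models with the same $\ell$ are \emph{equivalent} if, after an idle finite-dimensional ancilla is added to every cell, there is a $*$-isomorphism $\Phi:\cA\to\cA'$ such that
\begin{equation}\label{eq:equiv}
\Phi(M_j)=M_j'\quad\text{for all }j,\qquad \Phi\sigma^k=\sigma^k\Phi\quad\text{for some }k\geq1,
\end{equation}
and both $\Phi$ and $\Phi^{-1}$ enlarge supports by a bounded amount. Such a map is a quantum cellular automaton.\footnote{A shift of further idle ancillas cancels its index, and it then becomes a finite-depth circuit \cite{GNVW}.} It identifies the two Hamiltonians for all couplings at once.

The invariants come from the odd and even strings of one cell,
\begin{equation}
w_o=M_1M_3\cdots M_{\ell-1},\qquad w_e=M_2M_4\cdots M_\ell .
\end{equation}
For $\nu\in\{o,e\}$, define a transfer matrix acting on operators $x$ of the cells $0,\dots,r-1$ by
\begin{equation}\label{eq:transfer}
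\E_\nu(x)=\sigma^{-1}\Big(\frac1D\Tr_{\text{cell }0}\,[x\,w_\nu]\Big).
\end{equation}
Let $E_\nu$ be its \emph{invertible part}, that is, its restriction to the generalized eigenspaces with nonzero eigenvalue. We write $E_\nu=\emptyset$ if $\E_\nu$ is nilpotent, and $\sim$ for similarity of matrices.

\begin{theorem}\label{thm:main}
\emph{(a)} Two hidden Ising models with the same $\ell$ are equivalent if and only if $E_o^k\sim (E_o')^k$ and $E_e^k\sim (E_e')^k$ for some $k\geq1$.

\emph{(b)} Each $E_\nu^r$ is similar to a rational matrix. Either $E_o$ and $E_e$ both have spectral radius below one, or the model is equivalent to the TFIM or to its KW dual.

\emph{(c)} Let $T_o,T_e$ be invertible rational matrices, possibly empty, of spectral radius below one. For every even $\ell$ and every sufficiently large $k$, there is a model with $E_o\sim T_o^k$ and $E_e\sim T_e^k$.
\end{theorem}

The TFIM has $(E_o,E_e)=(\emptyset,1)$, its dual has $(1,\emptyset)$, and the SMPK chain has $(\emptyset,\emptyset)$. The proof has three steps.
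\begin{enumerate}
\item We show that the Jordan form of $E_\nu$ is determined by traces of long strings with local operators at their ends. This makes it an invariant.
\item We decompose each cell into sectors, and find that every model is an Ising chain in a classical background. The background is described by three integer matrices.
\item When two models have the same invariants, we factor powers of these matrices through each other. This produces one chain which, grouped in two ways, gives both models.
\end{enumerate}

Step 2 is a graded version of the decomposition of Bravyi and Vyalyi \cite{BV}, which Beigi used to attach a graph to a commuting chain \cite{Beigi}. Graded support algebras were used for fermionic automata in Ref.~\cite{FPPV}. Step 3 adapts Williams' shift equivalence from symbolic dynamics \cite{Williams}; a version with group-valued signs, going back to Parry, is treated in Ref.~\cite{BS}.

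The closest earlier classifications concern different objects. The abstract representations of \eqref{eq:algebra} are known \cite{FRW}. Unitary $R$-matrices with two eigenvalues have been studied up to equality of braid characters \cite{Lechner}, but all our models have the same character. Dualities of symmetric subalgebras, and their extension to automata, are treated in Refs.~\cite{JSW,MLC}. There the subalgebra consists of all local operators that respect a given symmetry. We make no such assumption, and the SMPK chain, with its extensive set of local conserved charges, is not of that kind. Finally, anyon-chain realizations of a fusion category symmetry all become equivalent with infinite-dimensional ancillas \cite{BJ}. Our equivalence must match every term of the Hamiltonian and uses finite ancillas, and infinitely many classes survive.

We begin with an example in Section~\ref{sec:example}. Section~\ref{sec:solution} carries out steps 1 and 2 and finds the spectrum of a general model. Section~\ref{sec:classification} completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:thermo}, \ref{sec:KW} and \ref{sec:gYBE} apply it to thermodynamics and correlations, to the duality, and to the gYBE. Section~\ref{sec:conclusion} concludes. Three appendices contain the algebraic details.

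\section{A multi-site Hamiltonian with duality defects}
\label{sec:example}

Place two qubits on each site $j$. Let $X_j,Z_j$ be Pauli matrices of the first, and let $x_j\in\{0,1\}$ be the occupation number of the second. Define
\begin{equation}\label{eq:example}
M_j=\begin{cases}
X_jZ_{j+1}, & (x_j,x_{j+1})=(0,0),\\
X_j, & (x_j,x_{j+1})=(0,1),\\
Z_{j-1}Z_{j+1}, & (x_j,x_{j+1})=(1,0),\\
Z_{j-1}X_j, & (x_j,x_{j+1})=(1,1).
\end{cases}
\end{equation}
If $x_{j+1}=0$, then $M_j$ and $M_{j+1}$ overlap only through $Z_{j+1}$ and $X_{j+1}$. If $x_{j+1}=1$, they overlap only through $X_j$ and $Z_j$. They therefore anticommute in every background. More distant terms share at most a $Z$, so \eqref{eq:algebra} holds. A cell consists of two sites, with $D=16$ and $\ell=2$.

In the background $\cdots1010\cdots$ the Hamiltonian \eqref{eq:H} is a TFIM on every second qubit. In the shifted background $\cdots0101\cdots$ it is the dual TFIM. Two equal neighboring bits form a wall between these patterns, which is a KW defect in the sense of Ref.~\cite{AMF}.

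On a ring of $N$ cells, let $\cW_o$ and $\cW_e$ be the products of all odd and all even generators. On an even site $j$, the operator $\cW_e$ acts as $X_j$ unless $(x_j,x_{j+1})=(1,0)$. Only one of the $4^N$ backgrounds can thus contribute to its trace, and there $\cW_e=1$. The same argument applies to $\cW_o$, so
\begin{equation}\label{eq:example-trace}
\tau(\cW_o)=\tau(\cW_e)=4^{-N}.
\end{equation}
By Eq.~\eqref{eq:ringtrace} below, this means $E_o=E_e=1/4$.

This model lies outside the familiar constructions. If all $M_j$ are Pauli strings, then $\tau(\cW_\nu)\in\{0,\pm1\}$. If a TFIM or its dual is multiplied by commuting signs acting on separate spins, then one of the two traces vanishes. Neither possibility is compatible with \eqref{eq:example-trace}.

\section{Solution}
\label{sec:solution}

\subsection{String transfer matrices}

For local operators $A,B$, set
\begin{equation}
W_\nu(n)=w_\nu\,\sigma(w_\nu)\cdots\sigma^{n-1}(w_\nu),\qquad
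f^\nu_{AB}(n)=\tau\big(A\,W_\nu(n)\,\sigma^n(B)\big).
\end{equation}
If $A$ and $B$ act on the cells $0,\dots,r-1$, tracing out one cell at a time gives
\begin{equation}\label{eq:f1}
f^\nu_{AB}(n)=\tau\big(\E_\nu^n(A)B\big).
\end{equation}
Suppose instead that they act on the cells $-q,\dots,q$. Absorb the first $q$ factors of the string into $A$, and trace out the cells below $q$. Absorb the last $q+r$ factors into $\sigma^n(B)$, and trace out the cells from $n-q$ onward. This leaves operators $\hat A,\hat B$ on $r$ cells, linear in $A,B$ and independent of $n$, with
\begin{equation}\label{eq:f2}
f^\nu_{AB}(n)=\tau\big(\E_\nu^{\,n-2q-r}(\hat A)\hat B\big),\qquad n\geq2q+r .
\end{equation}

\begin{lemma}\label{lem:invariant}
The similarity class of $E_\nu$ does not depend on the choice of $r$ and is unchanged by idle ancillas. Grouping $k$ cells replaces $E_\nu$ by $E_\nu^k$. An equivalence \eqref{eq:equiv} implies $E_\nu^k\sim(E_\nu')^k$.
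\end{lemma}

\begin{proof}
Take a polynomial $p(z)=\sum_ip_iz^i$. On a finite-dimensional space of local operators, consider the bilinear form
\begin{equation}\label{eq:form}
(A,B)\mapsto\sum_ip_i\,f^\nu_{AB}(n+i).
\end{equation}
For large $n$, the matrix $p(\E_\nu)\E_\nu^n$ has the same rank as $p(E_\nu)$. By \eqref{eq:f2}, the form therefore has rank at most $\rank p(E_\nu)$. By \eqref{eq:f1}, equality holds once the space contains all operators on the cells $0,\dots,r-1$. The ranks of all $p(E_\nu)$ determine the Jordan form of $E_\nu$. Hence this Jordan form is determined by the functions $f^\nu_{AB}$ at large $n$, which do not involve $r$.

Ancilla operators $A',B'$ only multiply $f^\nu_{AB}(n)$ by $\tau(A')\tau(B')$ at large $n$, which does not change the ranks. Grouping replaces $f(n)$ by $f(kn)$, and hence $p(z)$ by $p(z^k)$. Finally, $\Phi$ preserves the unique normalized trace, so $f^\nu_{AB}(kn)=f'^{\,\nu}_{\Phi(A)\Phi(B)}(kn)$.
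\end{proof}

This proves the ``only if'' part of Theorem~\ref{thm:main}(a).

For the TFIM, $\E_e(x)=\tau(xX)X$ and $\E_o(x)=\tau(xZ)1$, so $(E_o,E_e)=(\emptyset,1)$. In the SMPK chain, $w_o$ is a traceless operator on one cell, so $\E_o^2=0$. Its even term is $w_e=u\otimes X_2$, where $u=\tilde\zeta X_3+\tilde\eta X_2Z_3$ and the subscripts label the qubits within a cell \cite{SMPK}. Thus $\E_e(x)=\tau(xu)X_2$. Since $\tau(X_2u)=0$, we also have $\E_e^2=0$.

\subsection{The classical background}
\label{sec:background}

Group $r$ cells into one, so that $r=1$. The generators $M_1,\dots,M_\ell$ then act on the bond between the cells $0$ and $1$.

\begin{lemma}\label{lem:cell}
There is a finite set of labels $\cV$, each of type $o$ or type $e$, and a decomposition
\begin{equation}
V=\bigoplus_{v\in\cV}V_v^-\otimes V_v^+
\end{equation}
with the following properties. Each label has a Hermitian involution $\pi_v$, acting on $V_v^-$ for type $o$ and on $V_v^+$ for type $e$. The generators preserve the labels $v,w$ of the cells $0,1$, and for fixed labels
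\begin{equation}\label{eq:normal}
M_1=\begin{cases}\pi_v\hat M_1,& v\text{ of type }o,\\ \hat M_1,& v\text{ of type }e,\end{cases}
\qquad
M_j=\hat M_j\ \ (1<j<\ell),
\qquad
M_\ell=\begin{cases}\hat M_\ell,& w\text{ of type }o,\\ \hat M_\ell\pi_w,& w\text{ of type }e,\end{cases}
\end{equation}
where $\hat M_j$ acts on $K_{vw}=V_v^+\otimes V_w^-$. Put $\hat M_0=\pi_v$ if $v$ has type $e$, and $\hat M_{\ell+1}=\pi_w$ if $w$ has type $o$. Then all the operators $\hat M_j$ on $K_{vw}$ obey \eqref{eq:algebra}.
\end{lemma}

The proof is in Appendix~\ref{app:cell}. The labels are local conserved quantities. A bond between labels of the same type carries an odd number of generators, and hence a conserved sign (Appendix~\ref{app:algebra}). A bond between labels of different types plays the role of a KW defect.

The operator $\pi=\bigoplus_v\pi_v$ on cell $0$ will be useful. It anticommutes with $M_0$ on sectors of type $o$ and with $M_1$ on sectors of type $e$. In all other cases it commutes with the generators. Thus
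\begin{equation}\label{eq:pi}
\{\pi,M_0M_1\}=0,\qquad[\pi,M_j]=0\quad(j\neq0,1).
\end{equation}

We summarize the bond by three integer matrices,
\begin{equation}\label{eq:data}
\Delta_{vw}=\dim K_{vw},\qquad
s^o_{vw}=\Tr_{K_{vw}}\big(\hat M_1\hat M_3\cdots\hat M_{\ell+1}\big),\qquad
s^e_{vw}=\Tr_{K_{vw}}\big(\hat M_0\hat M_2\cdots\hat M_\ell\big).
\end{equation}
The rows and columns of $s^\nu$ run over the labels of type $\nu$. Write $\bar\Delta=\Delta/D$, $\bar s^\nu=s^\nu/D$ and $D_v^\pm=\dim V_v^\pm$. Then $\bar\Delta_{vw}=D_v^+D_w^-/D$, and $\sum_vD_v^-D_v^+=D$. So $\bar\Delta$ has positive entries and rank one, and $\bar\Delta^2=\bar\Delta$.

\begin{lemma}\label{lem:s}
$E_\nu$ is similar to the invertible part of $\bar s^\nu$.
\end{lemma}

This is proved in Appendix~\ref{app:s}. It gives the rationality claim in Theorem~\ref{thm:main}(b).

Extend $\bar s^\nu$ by zeros to all labels. Then $|\bar s^\nu_{vw}|\leq\bar\Delta_{vw}$. Wielandt's theorem (Theorem 8.4.5 of Ref.~\cite{HJ}) states that a matrix dominated in this way by a positive matrix $\bar\Delta$ has no larger spectral radius. It also states that equality forces the form $\epsilon\,\Theta\bar\Delta\Theta^{-1}$, with $|\epsilon|=1$ and $\Theta$ diagonal and unitary. Our matrices are real. So if $\bar s^\nu$ has spectral radius one, then
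\begin{equation}\label{eq:extreme}
\text{all labels have type }\nu,\qquad \bar s^\nu=\epsilon\,\Theta\bar\Delta\Theta,\qquad \epsilon=\pm1,\quad\Theta_{vv}=\pm1 .
\end{equation}
In that case $E_\nu=\pm1$ and the other invariant is empty. The rest of Theorem~\ref{thm:main}(b) therefore follows from part (a).

\subsection{Spectrum}

Return to the original cells, and close the chain into a ring of $N\geq2r+1$ cells. Any two generators then overlap on at most one side, so \eqref{eq:algebra} holds with indices modulo $2L$, where $L=N\ell/2$. The products $\cW_o,\cW_e$ are central, and their values $\varepsilon_o,\varepsilon_e=\pm1$ label four irreducible representations of dimension $2^{L-1}$ (Appendix~\ref{app:algebra}). In the representation $(\varepsilon_o,\varepsilon_e)$, the Hamiltonian \eqref{eq:H} is
\begin{equation}\label{eq:Hsector}
H_{\varepsilon_e}=g\sum_{j=1}^LZ_j+\sum_{j=1}^{L-1}X_jX_{j+1}+\varepsilon_eX_LX_1
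\quad\text{restricted to}\quad\prod_jZ_j=\varepsilon_o .
\end{equation}
Its levels are known \cite{LSM,Pfeuty}, so only the multiplicities remain to be found.

\begin{theorem}\label{thm:spectrum}
In any hidden Ising model, the sector $(\varepsilon_o,\varepsilon_e)$ occurs with multiplicity
\begin{equation}\label{eq:mult}
\mu(\varepsilon_o,\varepsilon_e)=\frac{D^N}{2^{L+1}}\Big(1+\varepsilon_o\Tr E_o^N+\varepsilon_e\Tr E_e^N\Big).
\end{equation}
\end{theorem}

\begin{proof}
The multiplicity is $2^{1-L}$ times the trace of $\frac14(1+\varepsilon_o\cW_o)(1+\varepsilon_e\cW_e)$. The operator $\pi$ occupies $r$ consecutive cells, so \eqref{eq:pi} holds on the ring as well. It anticommutes with $\cW_o\cW_e$, and hence $\tau(\cW_o\cW_e)=0$.

For the other traces, write $N=k+k'$ with $k,k'\geq r$. The normalized trace of $W_\nu(k)$ over the cells $r,\dots,k-1$ is an operator $\sum_\alpha A_\alpha\otimes B_\alpha$ on its first and last $r$ cells, and $\E_\nu^k(x)=\sum_\alpha\tau(xA_\alpha)B_\alpha$. Use primes for the corresponding decomposition of $W_\nu(k')$. Joining the two strings at both ends gives
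\begin{equation}\label{eq:ringtrace}
\tau(\cW_\nu)=\sum_{\alpha,\beta}\tau(A_\alpha B'_\beta)\,\tau(B_\alpha A'_\beta)=\Tr\big(\E_\nu^{k'}\E_\nu^{k}\big)=\Tr E_\nu^N . \qedhere
\end{equation}
\end{proof}

The result holds for arbitrary, even site-dependent, couplings. For the SMPK chain it reproduces $\mu=2^{2N-1}$. For the chain \eqref{eq:example} it gives
\begin{equation}
\mu(\varepsilon_o,\varepsilon_e)=2^{3N-1}+(\varepsilon_o+\varepsilon_e)\,2^{N-1}.
\end{equation}

The traces $\Tr E_\nu^N$ vanish for all large $N$ exactly when $E_\nu=\emptyset$. Together with Theorem~\ref{thm:main}, this has two consequences. First, a model is equivalent to the SMPK chain if and only if its four multiplicities are equal on all large rings. Second, models built from Pauli strings fall into just three classes, those of the TFIM, its dual and the SMPK chain. Indeed, a sequence in $\{0,\pm1\}$ that tends to zero is eventually zero.

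\section{Classification}
\label{sec:classification}

\subsection{Gluing segments}

We now treat the structure in Lemma~\ref{lem:cell} as an object of its own. Let $\cV,\cV'$ be finite sets of typed labels. A \emph{segment} of even length $\ell\geq2$ from $\cV$ to $\cV'$ is a family of nonzero finite-dimensional Hilbert spaces $K_{vw}$, with $v\in\cV$ and $w\in\cV'$. Each space carries operators $\hat M_1,\dots,\hat M_\ell$. It also carries $\hat M_0$ if $v$ has type $e$, and $\hat M_{\ell+1}$ if $w$ has type $o$. All these operators obey \eqref{eq:algebra}. The \emph{data} of the segment are the matrices \eqref{eq:data}.

A segment $K$ of length $\ell$ can be glued to a segment $K'$ that starts where $K$ ends:
\begin{equation}
(K\circ K')_{uw}=\bigoplus_vK_{uv}\otimes K'_{vw}.
\end{equation}
The generators are the $\hat M_j$ with $j\leq\ell$, followed by the $\hat M'_j$ with $j\geq1$, renumbered as $\ell+j$. There is one change at the joint. If $v$ has type $e$, we multiply $\hat M_\ell$ by $\hat M_0'$. If $v$ has type $o$, we multiply $\hat M_1'$ by $\hat M_{\ell+1}$. In both cases the two generators at the joint anticommute, and the other relations are inherited. Gluing is associative, because the two ends of a segment affect different generators.

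\begin{lemma}\label{lem:segments}
\emph{(i)} Segments with the same label sets, length and data are unitarily equivalent, by unitaries on each $K_{vw}$ that intertwine all the $\hat M_j$.

\emph{(ii)} Let $(\Delta,s^o,s^e)$ be rational matrices with $\Delta_{vw}>0$ and $|s^\nu_{vw}|\leq\Delta_{vw}$, and fix $\ell$. There is a positive integer $c_0$ such that, for every positive multiple $c$ of $c_0$, the triple $c\,(\Delta,s^o,s^e)$ is the data of a segment of length $\ell$.

\emph{(iii)} The data of $K\circ K'$ are $(\Delta\Delta',\,s^os'^o,\,s^es'^e)$.
\end{lemma}

\begin{proof}
If $v$ and $w$ have different types, there are $\ell$ or $\ell+2$ generators. By Appendix~\ref{app:algebra} there is then one irreducible representation, and its dimension divides $2^{\ell/2+1}$. If both have type $\nu$, there are two irreducible representations, and they occur with multiplicities $(\Delta_{vw}\pm s^\nu_{vw})/2^{\ell/2+1}$. This proves (i) and (ii).

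In (iii) the claim for $\Delta$ is clear. For $s^e$, consider the summand with middle label $v$. If $v$ has type $e$, the even string is the tensor product of the two even strings. If $v$ has type $o$, its factor on $K_{uv}$ anticommutes with $\hat M_{\ell+1}$ and is traceless. The argument for $s^o$ is the mirror image.
\end{proof}

A doubly infinite sequence of segments $K^{(n)}$, each starting where the previous one ends, defines algebras
\begin{equation}
\cP[m,n]=\bigoplus_{v,w}\End\Big(\big(K^{(m)}\circ\cdots\circ K^{(n-1)}\big)_{vw}\Big).
\end{equation}
Each embeds in those of larger intervals by acting as the identity on the added segments. Call their union $\cP$. A generator no longer changes under gluing once it is away from the ends, so $\cP$ contains a sequence $M_j$ obeying \eqref{eq:algebra}. Grouping consecutive segments does not change $\cP$ or the $M_j$. Replacing segments by unitarily equivalent ones gives an isomorphism that preserves every $M_j$ and every $\cP[m,n]$.

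Now take the constant sequence given by the segment $K$ of a model with $r=1$. Gluing $n$ copies gives $V_v^+\otimes V^{\otimes(n-1)}\otimes V_w^-$. If $\cA[m,n]$ denotes the operators on the cells $m,\dots,n$, then
\begin{equation}\label{eq:sandwich}
\cA[m+1,n-1]\subset\cP[m,n]\subset\cA[m,n].
\end{equation}
Hence $\cP=\cA$, and the two notions of support differ by at most one cell. The gluing rule reproduces \eqref{eq:normal}, so the generators agree too. An idle ancilla of dimension $u$ can be absorbed into $V_v^+$, and it multiplies the data by $u$.

\subsection{Constructing the equivalence}

We prove the ``if'' part of Theorem~\ref{thm:main}(a). After grouping a large multiple of $k$ cells, both models have $r=1$, and $E_\nu\sim E_\nu'$. Let $K,K'$ be their segments, with label sets $\cV,\cV'$. For $v\in\cV$ and $w\in\cV'$, define
\begin{equation}
(\Delta_1)_{vw}=\frac{D_v^+D_w'^-}{D'},\qquad(\Delta_2)_{wv}=\frac{D_w'^+D_v^-}{D}.
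\end{equation}
These positive matrices satisfy $\Delta_1\Delta_2=\bar\Delta$ and $\Delta_2\Delta_1=\bar\Delta'$. We claim that there are an integer $m\geq1$ and rational matrices $s_1^\nu,s_2^\nu$ such that
\begin{equation}\label{eq:factor}
s_1^\nu s_2^\nu=(\bar s^\nu)^{2m},\qquad s_2^\nu s_1^\nu=(\bar s'^\nu)^{2m},\qquad
\big|(s_i^\nu)_{vw}\big|\leq(\Delta_i)_{vw}.
\end{equation}

Suppose first that both spectral radii are below one. By Lemma~\ref{lem:s}, the rational matrices $\bar s^\nu$ and $\bar s'^\nu$ have similar invertible parts. The splitting into invertible and nilpotent parts is defined over $\mathbb{Q}$, and rational matrices that are similar over $\mathbb{C}$ are similar over $\mathbb{Q}$. So there are rational matrices $U_\nu,U_\nu'$ with
\begin{equation}
\bar s^\nu U_\nu=U_\nu\bar s'^\nu,\qquad \bar s'^\nu U_\nu'=U_\nu'\bar s^\nu,
\end{equation}
such that $U_\nu U_\nu'$ and $U_\nu'U_\nu$ are the projections onto the invertible parts. Take
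\begin{equation}
s_1^\nu=(\bar s^\nu)^mU_\nu,\qquad s_2^\nu=(\bar s'^\nu)^mU_\nu'.
\end{equation}
For large $m$ the nilpotent parts vanish, which gives the two equations in \eqref{eq:factor}. These matrices also tend to zero as $m$ grows, which gives the inequality.

If one spectral radius equals one, both models have the form \eqref{eq:extreme}, with the same $\nu$ and $\epsilon$. Then $m=1$, $s_1^\nu=\Theta\Delta_1\Theta'$ and $s_2^\nu=\Theta'\Delta_2\Theta$ satisfy \eqref{eq:factor}. This proves the claim.

Choose an integer $u$ such that $c=(DD'u)^m$ is allowed in Lemma~\ref{lem:segments}(ii) for both triples. We obtain segments $K_1$ from $\cV$ to $\cV'$ and $K_2$ from $\cV'$ to $\cV$, of length $m\ell$, with data $c\,(\Delta_i,s_i^o,s_i^e)$. By \eqref{eq:factor} and Lemma~\ref{lem:segments}(i),(iii),
\begin{equation}
K_1\circ K_2\cong\big(K\otimes\mathbb{C}^{D'u}\big)^{\circ2m},\qquad
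K_2\circ K_1\cong\big(K'\otimes\mathbb{C}^{Du}\big)^{\circ2m}.
\end{equation}
Consider the alternating sequence $\cdots K_1,K_2,K_1,K_2\cdots$. Grouped into pairs $K_1\circ K_2$, it is the first model with ancillas. Grouped into pairs $K_2\circ K_1$, it is the second. In both groupings the cuts lie at multiples of $\ell$ in the generator index, so the resulting isomorphism $\Phi$ sends $M_j$ to $M_j'$. It commutes with $\sigma^{2m}$. By \eqref{eq:sandwich}, $\Phi$ and $\Phi^{-1}$ enlarge supports by a bounded amount. This completes parts (a) and (b).

\subsection{A prescription that generates every class}
\label{sec:prescription}

Let $T_o,T_e$ be invertible rational matrices of total size $h\geq1$, with all entries at most $1/h$ in modulus. Take one label of type $\nu$ for each row of $T_\nu$. For a suitable even integer $t$, Lemma~\ref{lem:segments}(ii) gives a segment of any prescribed even length with
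\begin{equation}
\Delta_{vw}=t^2,\qquad s^\nu=ht^2\,T_\nu .
\end{equation}
Set $V_v^\pm=\mathbb{C}^t$, and choose traceless involutions $\pi_v$. The generator $\hat M_1$ flips $\hat M_0$ but not $\hat M_{\ell+1}$, and $\hat M_\ell$ does the reverse. So the joint eigenspaces of whichever of $\hat M_0,\hat M_{\ell+1}$ are present have equal dimensions. We can therefore identify $K_{vw}$ with $V_v^+\otimes V_w^-$ so that these operators become $\pi_v$ and $\pi_w$.

Equation~\eqref{eq:normal} now defines a hidden Ising model with $D=ht^2$, and Lemma~\ref{lem:s} gives $E_\nu\sim T_\nu$. Matrices of spectral radius below one satisfy the bound on the entries after being raised to any large power. When both matrices are empty, use one label with $s^\nu=0$. This proves Theorem~\ref{thm:main}(c).

For example, take $T_o=\emptyset$ and
\begin{equation}
T_e=\frac12\begin{pmatrix}1&0\\0&1\end{pmatrix}\qquad\text{or}\qquad T_e=\frac12\begin{pmatrix}1&1\\0&1\end{pmatrix},
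\end{equation}
with the same $t$. By \eqref{eq:mult}, the two models have identical spectra on every ring of at least three cells, for all couplings. They are inequivalent, since no power of the second matrix is diagonalizable. The spectrum alone therefore does not classify hidden Ising models.

\section{Thermodynamics and correlation functions}
\label{sec:thermo}

Let $\mathcal{Z}_\pm=\Tr e^{-\beta H_\pm}$ and $\mathcal{Z}'_\pm=\Tr\big(e^{-\beta H_\pm}\prod_jZ_j\big)$, where $H_\pm$ are the Ising Hamiltonians \eqref{eq:Hsector} on all $2^L$ states. Summing \eqref{eq:mult} over the sectors gives the partition function of any hidden Ising model,
\begin{equation}
\mathcal{Z}=\frac{D^N}{2^{L+1}}\sum_\pm\Big[\big(1\pm\Tr E_e^N\big)\,\mathcal{Z}_\pm+\Tr E_o^N\,\mathcal{Z}'_\pm\Big].
\end{equation}
The prefactor contributes an entropy $\ln(D/2^{\ell/2})$ per cell. For the SMPK chain this is the residual entropy $2\ln2$ found in Ref.~\cite{SMPK}.

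The invariants also appear in local observables. For a finite set $S\subset\mathbb{Z}$, let $M_S$ be the ordered product of the $M_j$ with $j\in S$. These monomials are orthonormal with respect to $\tau$ (Appendix~\ref{app:algebra}). Define the projection
\begin{equation}
\Pi(O)=\sum_S\tau(M_S^\dagger O)\,M_S .
\end{equation}
Let $\langle\,\cdot\,\rangle$ be any limit of Gibbs states of finite open chains, including limits with $\beta\to\infty$. Each Boltzmann weight is a linear combination of monomials, so $\langle O\rangle=\langle\Pi(O)\rangle$. Moreover, $\langle M_S\rangle$ is the same in every model and can be evaluated in the TFIM.

\begin{theorem}\label{thm:corr}
Let $A,B$ be local operators that commute with all $M_j$ for $|j|\geq J$. For all large $n$,
\begin{equation}\label{eq:corr}
\big\langle A\,\sigma^n(B)\big\rangle=\big\langle\Pi(A)\,\sigma^n(\Pi(B))\big\rangle
+\sum_{\nu=o,e}\ \sum_{u,u'}f^\nu_{u^\dagger A,\,Bu'^\dagger}(n)\ \big\langle u\,W_\nu(n)\,\sigma^n(u')\big\rangle ,
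\end{equation}
where $u,u'$ run over the monomials in the $M_j$ with $|j|<J$.
\end{theorem}

\begin{proof}
The coefficient of $M_S$ in $\Pi(O)$ vanishes unless $M_S$ commutes with every $M_j$ that commutes with $O$. For such $j$, the indices $j-1$ and $j+1$ are then both in $S$ or both outside it. In particular, the sum defining $\Pi(O)$ is finite.

Take $O=A\sigma^n(B)$. The set $S$ is empty to the left of the window $|j|<J$ and to the right of the window $|j-n\ell|<J$. Between the windows it contains no indices, the odd ones, the even ones, or all of them. In the first case the trace factorizes and gives the first term of \eqref{eq:corr}. In the next two cases $M_S=\pm uW_\nu(n)\sigma^n(u')$, and cyclicity of the trace gives the stated coefficient. In the last case a translate of $\pi$ between the windows commutes with $O$ and anticommutes with $M_S$, by \eqref{eq:pi}. The coefficient is then zero.
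\end{proof}

The first term of \eqref{eq:corr} involves a fixed number of free fermions and is given by Wick's theorem. In the TFIM, $W_e(n)$ is a product of two distant $X$ operators and $W_o(n)$ is a string of $Z$ operators. The remaining expectation values are thus the Ising order and disorder correlators, with local insertions.

By \eqref{eq:f2}, their coefficients are $O(n^{a-1}\rho^n)$, where $\rho$ is the spectral radius of $E_\nu$ and $a$ is the size of its largest Jordan block. Outside the classes of the TFIM and its dual, these correlators are therefore exponentially suppressed in every local observable, even at $g=1$. For the SMPK chain the coefficients vanish identically beyond a finite distance, and only the Wick term remains.

\section{Kramers-Wannier duality}
\label{sec:KW}

The duality of the TFIM is non-invertible \cite{AMF,SS}, while that of the SMPK chain is unitary \cite{SMPK}. In general there are two different criteria.

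\begin{theorem}\label{thm:KW}
\emph{(a)} On a ring of $N\geq2r+1$ cells, a unitary $U$ with $UM_jU^\dagger=M_{j+1}$ for all $j$ exists if and only if $\Tr E_o^N=\Tr E_e^N$.

\emph{(b)} The map $M_j\to M_{j+1}$ extends to a periodic quantum cellular automaton, after adding idle ancillas, if and only if $E_o^k\sim E_e^k$ for some $k\geq1$.
\end{theorem}

\begin{proof}
The duality exchanges $\cW_o$ and $\cW_e$. It is unitarily implemented exactly when $\mu(+,-)=\mu(-,+)$, so (a) follows from \eqref{eq:mult}.

For (b), consider the model $M_j'=M_{j+1}$. Its strings are $W_o'(n)=W_e(n)$ and $W_e'(n)=M_1W_o(n)\sigma^n(M_1)$. The end factors can be absorbed into $A$ and $B$ in \eqref{eq:form}, so $E_o'\sim E_e$ and $E_e'\sim E_o$. Now apply Theorem~\ref{thm:main}(a). Since $D=D'$, its proof uses the same ancilla on both sides.
\end{proof}

The two criteria are not the same. Apply Section~\ref{sec:prescription} to
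\begin{equation}
T_o=\frac14\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad T_e=\frac14\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\end{equation}
The duality of this model is unitary on every ring of at least three cells, but no automaton as in (b) implements it.

\section{Solutions of the generalized Yang-Baxter equation}
\label{sec:gYBE}

The relations \eqref{eq:algebra} imply that $R_j(\lambda)=1+\tan(\lambda)M_j$ satisfies \cite{RZWG,SMPK}
\begin{equation}
R_j(\lambda)R_{j+1}(\lambda+\lambda')R_j(\lambda')=R_{j+1}(\lambda')R_j(\lambda+\lambda')R_{j+1}(\lambda).
\end{equation}
This is the $(d,l,m)$-gYBE when $M_j$ acts on $l$ consecutive sites of dimension $d$ and $M_{j+1}$ is its translate by $m$ sites.

Suppose the sites are qudits and $l\leq2m$. The factors of $\cW_\nu$ are then traceless and have disjoint supports, so $E_o=E_e=\emptyset$. Every such model is equivalent to the SMPK chain. This includes all solutions of the ordinary Yang-Baxter equation of this type. The chain \eqref{eq:example} solves the $(4,3,1)$-gYBE and has $E_o=E_e=1/4$, so the bound $l\leq2m$ cannot be dropped.

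The ansatz of Ref.~\cite{SMPK} uses Majorana modes instead. Let $M_1$ be any operator of even fermion parity on $\gamma_1,\dots,\gamma_{2k}$ whose translates by multiples of $k$ modes obey \eqref{eq:algebra}. The Jordan-Wigner transformation
\begin{equation}
\gamma_{2i-1}=\Big(\prod_{i'<i}Z_{i'}\Big)X_i,\qquad\gamma_{2i}=\Big(\prod_{i'<i}Z_{i'}\Big)Y_i
\end{equation}
turns it into a hidden Ising model with $k$ qubits per cell, $\ell=2$ and $r=1$. Let $P=Z_1\cdots Z_k$ be the parity of one cell, and define
\begin{equation}
\kappa=\tau(M_1P).
\end{equation}

\begin{theorem}\label{thm:majorana}
For even $k$, all these spin chains are equivalent to the SMPK chain. For odd $k$, two of them are equivalent if and only if they have the same $|\kappa|$. There is one class for $k=1$, and there are exactly $2^{k-2}+1$ classes for each odd $k\geq3$.
\end{theorem}

To prove this, note first that $M_1$ is traceless and acts on a single cell, so $E_o=\emptyset$. Let $\Gamma_S$ denote ordered products of the Majorana matrices of one cell, and put $I=\{1,\dots,k\}$. Expand
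\begin{equation}
M_1=\sum_{S,T\subset I}c_{ST}\,\Gamma_S\Gamma_{T+k},\qquad|S|\equiv|T|\pmod 2 .
\end{equation}
Its translate is $M_2=\sum c_{ST}\,\Gamma_{S+k}P^{|S|}\otimes\Gamma_T$. Hence
\begin{equation}
\E_e(x)=\sum_{S,T\subset I}c_{ST}\,\tau\big(x\,\Gamma_{S+k}P^{|S|}\big)\,\Gamma_T .
\end{equation}
The image lies in the span of the $\Gamma_U$ with $U\subset I$. For $x=\Gamma_U$, the trace is nonzero in only two cases. The first is $U=S=\emptyset$. The second is $U=S=I$ with $k$ odd.

\subsection{Even $k$}

Only the column $U=\emptyset$ of $\E_e$ on this span can be nonzero. Its diagonal entry is $c_{\emptyset\emptyset}=\tau(M_1)=0$. So $E_e=\emptyset$, and Theorem~\ref{thm:main} proves the claim. Solutions exist for every $k$, for instance $M_j=\ii\gamma_{jk}\gamma_{(j+1)k}$.

\subsection{Odd $k$}

Now the columns $U=\emptyset$ and $U=I$ can both be nonzero. The first contains only even $T$ and the second only odd $T$. The only possible nonzero eigenvalues are therefore their diagonal entries, $c_{\emptyset\emptyset}=0$ and $c_{II}\,\tau(\Gamma_I\Gamma_{I+k}P)=\kappa$. Thus $E_e=\kappa$ if $\kappa\neq0$, and $E_e=\emptyset$ otherwise. By Theorem~\ref{thm:main}, $|\kappa|$ is a complete invariant.

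It remains to find its values. The Hermitian involution $M_1P$ commutes with $P$. Since $\tau(M_1)=0$, it has trace $2^{k-1}\kappa$ on each eigenspace of $P$. These eigenspaces have dimension $2^{k-1}$, so
\begin{equation}\label{eq:kappa}
\kappa=1-\frac{2q}{2^{k-1}},\qquad q\in\{0,1,\dots,2^{k-1}\}.
\end{equation}

Every one of these values occurs. Let $b_j$ be the product of the $k$ modes in the $j$th block, with a fixed phase that makes it a Hermitian involution. The $b_j$ anticommute with each other and commute with every even operator on a single block. Pair $k-1$ modes of each block into $(k-1)/2$ commuting parities, denoted together by $z_j$. For any function $C$ with values $\pm1$, the operators
\begin{equation}\label{eq:family}
M_j=\pm\ii\,C(z_j,z_{j+1})\,b_jb_{j+1}
\end{equation}
obey \eqref{eq:algebra}. Choose the sign so that $\pm\ii b_1b_2=P$. Then $\kappa$ is the average of $C$ over its $2^{k-1}$ arguments, which takes all the values \eqref{eq:kappa}. Counting the values of $|\kappa|$ finishes the proof of Theorem~\ref{thm:majorana}.

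For $k=3$ there are three classes, with $|\kappa|=0,\frac12,1$. The splits $1+1$, $1+3$, $3+1$ and $2+2$ in Table I of Ref.~\cite{SMPK} contain no term of degree six. They have $\kappa=0$ and are all equivalent. The split $3+3$ has $|\kappa|=1$ and is equivalent to the TFIM. By Theorem~\ref{thm:KW} its duality is not unitary on any ring, which confirms an expectation stated in that paper. The third class does not appear in their table. It is represented by
\begin{equation}
M_j=-\frac{\ii}{2}\big(1+z_j+z_{j+1}-z_jz_{j+1}\big)\,b_jb_{j+1},\qquad
z_j=-\ii\gamma_{3j-2}\gamma_{3j-1},\quad b_j=z_j\gamma_{3j}.
\end{equation}
It has $\kappa=\frac12$, and its multiplicities on a spin ring are $\mu=2^{2N-1}+\varepsilon_e2^{N-1}$.

\section{Conclusion}
\label{sec:conclusion}

Every periodic finite-range realization of the Ising exchange algebra is an Ising chain in a classical background of signs and duality defects. Up to local unitaries and ancillas, this background is described completely by the matrices $E_o$ and $E_e$, which are computed from the Hamiltonian densities by a partial trace. The chain of Ref.~\cite{SMPK} represents the class in which both are empty. It is the only class whose four sectors have equal multiplicities on all large rings.

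We have allowed ancillas and a larger unit cell. Without these freedoms the classification may involve further arithmetic invariants, which we have not determined. We have also not treated time-dependent correlations. It would be interesting to extend the method to clock algebras and to the algebra of free fermions in disguise \cite{Fendley}, where more than one pair of generators anticommutes across each cut.

\appendix

\section{Finite Ising algebras}
\label{app:algebra}

We recall some standard facts \cite{FRW}. The abstract algebra with $n$ generators and the relations \eqref{eq:algebra} is a twisted group algebra of $\mathbb{Z}_2^n$. It is semisimple of dimension $2^n$, and its center is spanned by the central monomials. A monomial $M_S$ commutes with $M_j$ exactly when $j-1$ and $j+1$ are both in $S$ or both outside it. The automorphisms $M_j\to\pm M_j$ permute the irreducible representations transitively, so these all have the same dimension. There are three cases.
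\begin{enumerate}
\item For an open chain with $n$ even, the center is trivial. There is one irreducible representation, of dimension $2^{n/2}$.
\item For an open chain with $n$ odd, the center is generated by $M_1M_3\cdots M_n$. Its sign labels two irreducible representations of dimension $2^{(n-1)/2}$.
\item For a ring with $n=2L\geq4$, the center is generated by $\cW_o$ and $\cW_e$. There are four irreducible representations of dimension $2^{L-1}$.
\end{enumerate}
On the infinite chain, a monomial $M_S$ with $S\neq\emptyset$ anticommutes with $M_{\min S-1}$. Hence $\tau(M_S)=0$ in every model, and the monomials are orthonormal.

\section{Proof of Lemma~\ref{lem:cell}}
\label{app:cell}

A \emph{slice} of a two-cell operator is the operator on one cell obtained by applying a linear functional to the other cell. The slices of a Hermitian operator form a space closed under adjoints. Every two-cell operator lies in the tensor product of its two spaces of slices.

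On cell $0$, let $\cS^-$ be the unital $*$-algebra generated by the slices of $M_{1-\ell},\dots,M_0$. For $p=0,1$, let $\cS^-_p$ be spanned by the products in which the number of slices of $M_0$ has parity $p$. Define $\cS^+$ and $\cS_q^+$ in the same way from $M_1,\dots,M_\ell$, counting slices of $M_1$. By translation invariance,
\begin{equation}\label{eq:where}
M_j\in\cS^+_q\otimes\cS^-_p\quad\text{with}\quad q=\delta_{j,1},\ \ p=\delta_{j,\ell},\qquad1\leq j\leq\ell .
\end{equation}

Apply functionals on cell $-1$ to the relations \eqref{eq:algebra}. This shows that conjugation by $M_1$ acts on $\cS_p^-$ as $(-1)^p$. It therefore defines an involutive $*$-automorphism $\theta$ of $\cS^-$, with eigenspaces $\cS^-_0$ and $\cS^-_1$. Applying functionals on cell $1$ as well gives
\begin{equation}\label{eq:super}
yx=\theta^q(x)\,y,\qquad x\in\cS^-,\quad y\in\cS_q^+ .
\end{equation}

The automorphism $\theta$ permutes the minimal central projections of $\cS^-$. Let $\cV$ be the set of orbits, and let $e_v$ be the sum of the projections in the orbit $v$. Each $e_v$ is fixed by $\theta$, so it commutes with both $\cS^-$ and $\cS^+$. We now restrict to $e_vV$.

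\emph{Orbits with one element (type $o$).} Here $e_v\cS^-$ is a full matrix algebra. So $e_vV=V_v^-\otimes V_v^+$, with $e_v\cS^-=\End(V_v^-)\otimes1$. The automorphism $\theta$ is conjugation by a unitary on $V_v^-$ whose square is a scalar. We rescale it to a Hermitian involution $\pi_v$. By \eqref{eq:super}, $\pi_v^qy$ commutes with $\End(V_v^-)$ for $y\in\cS_q^+$. Hence
\begin{equation}\label{eq:typeo}
e_v\cS_q^+\subset\pi_v^q\otimes\End(V_v^+),\qquad\pi_vx\pi_v=(-1)^px\quad\text{for }x\in e_v\cS_p^- .
\end{equation}

\emph{Orbits with two elements (type $e$).} Write $e_v=f+\theta(f)$ and set $\pi_v=f-\theta(f)$. This is a Hermitian involution on $e_vV$, central in $\cS^-$ and odd under $\theta$. The map $x\mapsto fx$ is an isomorphism from $e_v\cS_0^-$ onto the full matrix algebra $f\cS^-$, with inverse $x\mapsto x+\theta(x)$. So $e_vV=V_v^-\otimes V_v^+$, with $e_v\cS_0^-=\End(V_v^-)\otimes1$. Both $\pi_v$ and $e_v\cS^+$ commute with this algebra, and therefore act on $V_v^+$. Every odd element of $e_v\cS^-$ is $\pi_v$ times an even one. Together with \eqref{eq:super}, this gives
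\begin{equation}\label{eq:typee}
e_v\cS_p^-=\End(V_v^-)\otimes\pi_v^p,\qquad\pi_vy\pi_v=(-1)^qy\quad\text{for }y\in e_v\cS_q^+ .
\end{equation}

Inserting the first halves of \eqref{eq:typeo} and \eqref{eq:typee} into \eqref{eq:where} gives \eqref{eq:normal}. The extra factors in \eqref{eq:normal} act on $V_v^-$ and $V_w^+$, where the other generators of the bond act trivially. So $\hat M_1,\dots,\hat M_\ell$ obey \eqref{eq:algebra}. The second halves show that $\hat M_0$ anticommutes only with $\hat M_1$, and $\hat M_{\ell+1}$ only with $\hat M_\ell$. Finally, $\hat M_0$ and $\hat M_{\ell+1}$ act on different tensor factors and commute. \hfill$\square$

\section{Proof of Lemma~\ref{lem:s}}
\label{app:s}

Write $\hat w=\hat M_2\hat M_4\cdots\hat M_\ell$ on $K_{vw}$. By \eqref{eq:normal}, the string $w_e$ equals $\hat w\,\pi_w$ if $w$ has type $e$. If $w$ has type $o$, it equals $\hat w$, and $\hat w$ anticommutes with $\pi_w$. The image of $\E_e$ therefore lies in the space $\mathcal{X}$ of operators
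\begin{equation}
x=\bigoplus_{v\text{ of type }e}x_v\otimes\pi_v\ \oplus\bigoplus_{v\text{ of type }o}x_v\otimes1,
\qquad\Tr x_v=0\ \text{ for type }o,
\end{equation}
where $x_v$ acts on $V_v^-$. Since $w_e$ acts trivially on $V_v^-$, for $x\in\mathcal{X}$ we have
\begin{equation}
\E_e(x)_w=\frac1D\sum_{v\text{ of type }e}(\Tr x_v)\,\Tr_{V_v^+}\big[\pi_v\hat w\big].
\end{equation}
Thus $\E_e=GF$ on $\mathcal{X}$, where $F$ sends $x$ to the vector $(\Tr x_v)$ indexed by the labels of type $e$. In the opposite order,
\begin{equation}
(FG)_{wv}=\frac1D\Tr_{K_{vw}}\big(\pi_v\hat w\big)=\bar s^e_{vw}.
\end{equation}
The map $F$ intertwines $GF$ with $FG$ and is a bijection between their invertible parts. A matrix is also similar to its transpose. This proves the lemma for $\nu=e$.

The transpose of $\E_o$ with respect to the bilinear form $\tau(xy)$ is $y\mapsto D^{-1}\Tr_{\text{cell }1}[\sigma(y)w_o]$. The reflection $j\to\ell+1-j$ exchanges the two cells, the two strings and the two types. It turns this map into one of the form just treated, which proves the lemma for $\nu=o$. \hfill$\square$

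\end{document}
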